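\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[No short polynomials, in any coordinates]{No short polynomials vanish on secant varieties, in any coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every coordinate system and every characteristic, a nonzero polynomial vanishing on the matrices of rank at most $r$ has at least $B_{r+1}$ terms, where $B_{r+1}=((r+1)!)^{1-o(1)}$ is the Bell number. This confirms a conjecture of Draisma, Kahle and Wiersig on the logarithmic scale. In degree $r+1$ we obtain the conjectured value $(r+1)!$ exactly. Our main tool is a recursion that holds for all secant varieties and also gives superexponential bounds for skew-symmetric matrices, symmetric matrices and tensors. Furthermore, we construct an explicit four-parameter family of points on which no polynomial vanishes that is short in some coordinate system. This gives hitting sets of polynomial size for the affine orbits of sparse polynomials over every field, where quasi-polynomial size was known.
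\end{abstract}

\maketitle

\section{Introduction}

The number of terms is among the simplest measures of the complexity of a polynomial, but it is not a geometric one: a power of a linear form is dense in most coordinate systems and a monomial in others. So when a variety has no short equations, one would like to know whether this is due to the variety or to the chosen basis. The same issue arises in computation. Sparse polynomials can be tested for being zero in deterministic polynomial time \cite{KS01}, but that test needs to know the basis in which they are sparse.

Even in a fixed basis, no algorithm finds the shortest polynomial in a given ideal \cite{BHK26}, and few ideals are understood. For the matrices of rank at most $r$, Kahle and Wiersig proved that every equation has more than $(r+1)!/2$ terms \cite{KW21}. Draisma, Kahle and Wiersig then showed that the minimum is $(r+1)!$, the number of terms of a minor \cite{DKW23}. Their proof expands along a row, and has no counterpart once the matrix entries are replaced by arbitrary independent linear forms. They suspected that the minimum is nevertheless still $(r+1)!$ \cite[Remark~3.4]{DKW23}, and we refer to this as their conjecture. To our knowledge, the methods that survive a change of coordinates \cite{FSTW21,MS21,AF22} have so far given only bounds that are exponential in~$r$; see Section~\ref{sec:gap}.

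In this paper we show that every equation has at least $B_{r+1}$ terms in every coordinate system (Theorem~\ref{thm:Mats}). The Bell numbers $1,2,5,15,52,\ldots$ count set partitions, and $n!/B_n=((1+o(1))\ln n)^n$ by \cite[\S6.2]{dB81}. Hence the shortest equation over all coordinate systems has $r^{(1+o(1))r}$ terms. For equations of degree $r+1$ we prove the conjecture exactly, so that no change of coordinates shortens the determinant. We do not prove the exact conjecture in higher degrees.

The proof uses little about matrices. It rests on Proposition~\ref{prop:Rec}, which applies to the secant varieties of any irreducible cone and does not require knowing a single one of their equations. In Section~\ref{sec:others} we apply it to skew-symmetric and symmetric matrices, again with the optimal exponent, and to tensors of bounded border rank.

In Section~\ref{sec:explicit} we turn to computation. The polynomials that have at most $t$ terms in \emph{some} affine coordinate system form the affine orbits of sparse polynomials. They were studied by Medini and Shpilka \cite{MS21}, who showed that they are dense among depth-three circuits, and by Saha and Thankey \cite{ST21}. Both papers give hitting sets of quasi-polynomial size. We give hitting sets of polynomial size, in every characteristic (Theorem~\ref{thm:Hit} and Corollary~\ref{cor:Hit}). The closest earlier result is due to Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu \cite{BLMSSS26}, who treat polynomials with a small space of partial derivatives in characteristic zero. A short polynomial can have an exponentially large space of derivatives, but we show that its initial form at a suitable point cannot.

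\subsection*{Notation and conventions}

The field $K$ is algebraically closed and of arbitrary characteristic, except in Corollaries~\ref{cor:Mats} and~\ref{cor:Hit}. A \emph{coordinate system} on a finite-dimensional vector space $V$ is a basis $y_1,\ldots,y_N$ of $V^*$, and an \emph{affine coordinate system} is obtained by adding constants to the $y_j$. We write $|f|$ for the number of terms of $f$ in the coordinates at hand and $\partial_j$ for $\partial/\partial y_j$. For $J\subseteq[N]$, the map $y_J\colon K^N\to K^J$ is the coordinate projection. For subspaces $E\subseteq V^*$ and $\Lambda\subseteq V$, the space of restrictions of elements of $E$ to $\Lambda$ is $E|_\Lambda$. A property holds for \emph{sufficiently general} points of an irreducible variety if it holds on a dense open subset.

\section{No short polynomials vanish on secant varieties}
\label{sec:secant}

Let $X\subseteq V$ be an irreducible closed cone that spans $V\neq0$. For $k\geq1$ let $X_k$ be the closure of the set of sums of $k$ points of $X$, and put $X_0:=\{0\}$ and $X_{-1}:=\emptyset$. Let $t_k$ be the least number of terms of a nonzero polynomial vanishing on $X_k$, where the minimum is also taken over all coordinate systems, and $t_k:=\infty$ if $X_k=V$. Then
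\[ 1=t_{-1}=t_0\leq t_1\leq t_2\leq\cdots. \]
If $\pi\colon V\to K^N$ is a linear surjection, then any nonzero polynomial vanishing on $\pi(X_k)$ has at least $t_k$ terms, because the components of $\pi$ extend to a coordinate system.

For a tuple $x=(x_1,\ldots,x_k)$ of smooth points of $X$ we put $T_x:=T_{x_1}X+\cdots+T_{x_k}X$. We call a subspace $E\subseteq V^*$ \emph{$k$-dependent} if for every such tuple some nonzero element of $E$ vanishes on $T_x$. By semicontinuity of the rank, it suffices to require this for sufficiently general $x$; and if $E$ is not $k$-dependent, then it fails for all sufficiently general $x$. A $(k+1)$-dependent subspace is also $k$-dependent.

\begin{prop}\label{prop:Rec}
Let $a\geq1$ and $w\colon\ZZ_{\geq0}\to\ZZ_{\geq0}\cup\{\infty\}$. Suppose that for every coordinate system on $V$ there is a linear subspace $\Lambda\subseteq X_a$ such that $\dim E|_\Lambda\geq w(k)$ for all $k$ and all $k$-dependent subspaces $E$ spanned by coordinates. Then there are $t(k,c)\in\ZZ_{\geq1}\cup\{\infty\}$, for $k\geq-1$ and $c\geq0$, such that
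\begin{align}
t(k,c)&\geq t_k &&\text{for all } k,c, \label{eq:R1}\\
t_{k+a}&\geq t(k,0) &&\text{for } k\geq0, \label{eq:R2}\\
t(k,c)&\geq t(k,c+1)+t(k-1,c) &&\text{for } k\geq0 \text{ and } c<w(k). \label{eq:R3}
\end{align}
\end{prop}

\begin{re}
The two summands in \eqref{eq:R3} come from setting a coordinate to zero and from differentiating with respect to it. These are the operations used in \cite{MS21}, where each has the same cost and one of them halves the number of terms. The gain here is that substitutions are much cheaper than derivatives. Each derivative lowers $k$ by one, whereas a single linear space $\Lambda$ pays for $w(k)$ substitutions.
\end{re}

We use the following lemma twice. Given a linear surjection $\pi\colon V\to K^N$ and a linear subspace $M\subseteq K^N$, we write $Y_k:=\pi(X_k)+M$.

\begin{lm}\label{lm:Deriv}
Let $k\geq0$ and let $f$ be a nonzero polynomial vanishing on $Y_k$.
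\begin{enumerate}
\item Every $\partial_jf$ vanishes on $Y_{k-1}$.
\item Suppose that no nonzero polynomial of smaller degree and with at most $|f|$ terms vanishes on $Y_k$, and let $J:=\{j\mid\partial_jf\neq0\}$. Then $y_J(M+\pi(T_x))\neq K^J$ for sufficiently general $x\in X^k$.
\end{enumerate}
\end{lm}

\begin{proof}
For $z\in Y_{k-1}$ and $x\in X$ the line $z+K\pi(x)$ lies in $Y_k$, so the differential of $f$ at $z$ vanishes on $\pi(x)$. Since $\pi(X)$ spans $K^N$, this proves the first statement.

For the second, note that $f$ is not constant. If $J$ were empty, then $K$ would have characteristic $p>0$ and $f$ would be the $p$-th power of a polynomial with $|f|$ terms, which is excluded. For $j\in J$ the polynomial $\partial_jf$ has smaller degree and at most $|f|$ terms, so it does not vanish on $Y_k$. Hence the differential of $f$ at $\pi(x_1+\cdots+x_k)+v$ is nonzero for sufficiently general $(x,v)\in X^k\times M$. This differential is a linear combination of the $y_j$ with $j\in J$, and by the chain rule it vanishes on $M+\pi(T_x)$.
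\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Rec}]
Call a pair $(\pi,M)$ as above \emph{$c$-admissible} if, for all $k\geq0$ and $J\subseteq[N]$,
\[
\dim y_J(M)+c<w(k)\quad\Longrightarrow\quad y_J(M+\pi(T_x))=K^J
\text{ for sufficiently general } x\in X^k.
\]
Let $t(k,c)$ be the least number of terms of a nonzero polynomial that vanishes on $Y_k$ for some $c$-admissible pair, with $N$ arbitrary.
\medskip

\noindent{\bf Part 1: proof of \eqref{eq:R1} and \eqref{eq:R2}.}
The first inequality holds because $Y_k\supseteq\pi(X_k)$. For the second, let $f\neq 0$ vanish on $X_{k+a}$, let $\pi\colon V\to K^N$ be the isomorphism given by any coordinate system, and put $M:=\pi(\Lambda)$ with $\Lambda$ as in the hypothesis. If $\dim y_J(M)<w(k')$, then the span of the $y_j$ with $j\in J$ is not $k'$-dependent, which means that $y_J(\pi(T_x))=K^J$ for sufficiently general $x\in X^{k'}$. So $(\pi,M)$ is $0$-admissible. As $X_k+\Lambda\subseteq X_{k+a}$, we find $|f|\geq t(k,0)$.
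\medskip

\noindent{\bf Part 2: proof of \eqref{eq:R3}.}
We may assume that $t(k,c)$ is finite. Choose $\pi,M,f$ attaining it, with $f$ of least degree, and let $J$ be as in Lemma~\ref{lm:Deriv}. That lemma and admissibility give $\dim y_J(M)+c\geq w(k)>c$. So there are an index $j$ with $\partial_jf\neq0$ and a vector $v\in M$ with $y_j(v)=1$.

The set $Y_k$ is a union of lines in the direction $v$, and $y_j$ has exactly one zero on each of them. If $y_j$ divided $f$, then $f/y_j$ would therefore vanish on $Y_k$, against the choice of $f$. Hence the restriction $f_0$ of $f$ to the hyperplane $H:=\{y_j=0\}$ is nonzero. The terms of $f_0$ are those of $f$ without $y_j$, and the terms of $\partial_jf$ come from the others, so
\[ |f|\geq|f_0|+|\partial_jf|. \]
By Lemma~\ref{lm:Deriv} we have $|\partial_jf|\geq t(k-1,c)$. It remains to show that $|f_0|\geq t(k,c+1)$.

Let $\varphi\colon K^N\to H$, $z\mapsto z-y_j(z)v$, be the projection along $v$, and put $\pi':=\varphi\circ\pi$ and $M':=\varphi(M)$. Then $\pi'(X_k)+M'=\varphi(Y_k)\subseteq Y_k\cap H$, so $f_0$ vanishes on this set. We check that $(\pi',M')$ is $(c+1)$-admissible. Let $I\subseteq[N]\setminus\{j\}$ and $I^+:=I\cup\{j\}$. Then $y_I\circ\varphi=\bar\varphi\circ y_{I^+}$ for a linear surjection $\bar\varphi\colon K^{I^+}\to K^I$, whose kernel is spanned by the nonzero vector $y_{I^+}(v)\in y_{I^+}(M)$. Thus
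\[ \dim y_I(M')+(c+1)=\dim y_{I^+}(M)+c. \]
If this number is less than $w(k')$, then $y_{I^+}(M+\pi(T_x))=K^{I^+}$ for sufficiently general $x\in X^{k'}$. Applying $\bar\varphi$ gives $y_I(M'+\pi'(T_x))=K^I$, as required.
\end{proof}

Tangent spaces provide linear subspaces $\Lambda$ for every $X$. Let $\delta(k)$ be the minimum, over all $k$-dependent $E$, of the dimension of $E|_{T_xX}$ at a sufficiently general point $x\in X$, and $\delta(k):=\infty$ if there is no such $E$. This is a nondecreasing function of $k$. In characteristic zero it is, by Terracini's lemma, the least dimension of a linear image of $X$ whose $k$-th secant variety does not fill its span.

\begin{thm}\label{thm:Secant}
For all integers $0\leq d\leq k$ and $0\leq c\leq\delta(k-d)$ we have
\[ t_{k+2}\geq\binom{c+d}{d}\,t_{k-d}. \]
Consequently, if $C,\gamma>0$ and $\delta(k)\geq Ck^\gamma$ for all $k$, then
\[ \ln t_r\geq\gamma\,r\ln r-O(r\ln\ln r), \]
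where the implied constant depends only on $C$ and $\gamma$.
\end{thm}

\begin{re}
Some growth of $\delta$ is needed for a superexponential bound. For the cone over the rational normal curve of degree $2r$ we have $\delta(k)\leq2$ for $k\leq r$, and the Hankel determinant that defines $X_r$ has at most $\binom{3r+1}{r+1}$ terms.
\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:Secant}]
A tangent vector at a smooth point $x\in X$ is the limit of the points $(x(\epsilon)-x)/\epsilon\in X_2$ along an arc $x(\epsilon)$ in $X$, so $T_xX\subseteq X_2$. A coordinate system spans only finitely many coordinate subspaces, and we can choose $x$ sufficiently general for all of them. So Proposition~\ref{prop:Rec} applies with $a=2$ and $w=\delta$. We claim that
\[ t(k-d+i,c-h)\geq\binom{h+i}{i}\,t_{k-d}\qquad(0\leq i\leq d,\ 0\leq h\leq c). \]
For $i=0$ or $h=0$ this follows from \eqref{eq:R1}. Otherwise $c-h<\delta(k-d+i)$, and it follows by induction from \eqref{eq:R3} and Pascal's rule. Taking $i=d$ and $h=c$ and using \eqref{eq:R2} gives the first statement.

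For the second, let $r$ be large and put $d:=\lceil\ln r\rceil$ and $c:=\lfloor C(r/\ln r)^\gamma\rfloor$. Starting from $t_r$, apply the first statement repeatedly while the index stays above $r/\ln r$. There are at least $(r-r/\ln r)/(d+2)-1$ steps, and each gains a factor of at least $(c/d)^d$. The number of steps times $d$ is $r-O(r/\ln r)$, and $\ln(c/d)=\gamma\ln r-O(\ln\ln r)$.
\end{proof}

In low degrees a double count does better. Let $g(k)$ be the least dimension of a $k$-dependent subspace.

\begin{prop}\label{prop:Degree}
If a nonzero polynomial $f$ of degree at most $D$ vanishes on $X_r$, then $D\geq r+1$, and in every coordinate system
\[ |f|\geq\prod_{k=0}^r\frac{g(k)}{D-r+k}. \]
\end{prop}

\begin{proof}
We use induction on $r$, starting from the trivial case $r=-1$. Let $r\geq0$. We may replace $f$ by a polynomial of least degree among the nonzero polynomials with at most $|f|$ terms that vanish on $X_r$. By Lemma~\ref{lm:Deriv} with $M=0$, the coordinates $y_j$ with $\partial_jf\neq0$ span an $r$-dependent subspace, so there are at least $g(r)$ of them. Each of these derivatives has degree at most $D-1$ and vanishes on $X_{r-1}$, so the induction hypothesis applies to it. Finally, a term of $f$ involves at most $D$ variables, whence $D\,|f|\geq\sum_j|\partial_jf|$.
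\end{proof}

\section{No short polynomials vanish on bounded-rank matrices}
\label{sec:matrices}

Now let $V=K^{m\times n}$ and let $X$ be the cone of matrices of rank at most one, so that $X_r$ consists of the matrices of rank at most $r$.

\begin{thm}\label{thm:Mats}
Let $f$ be a nonzero polynomial that vanishes on all $m\times n$-matrices of rank at most $r$. In every coordinate system on $K^{m\times n}$, it has at least $B_{r+1}$ terms. Moreover, if $f$ has degree $D$, then it has at least $(r+1)!/\binom{D}{r+1}$ terms. In particular, it has at least $(r+1)!$ terms if $D=r+1$.
\end{thm}

\begin{re}\label{re:Affine}
The theorem also holds in affine coordinate systems. Indeed, $X_r$ is a cone, so the part of highest degree of $f$, evaluated at the linear parts of the coordinates, again vanishes on $X_r$. Using the part of lowest degree instead, one sees that the bound $B_{r+1}$ even holds in nonlinear coordinates that vanish at the origin and have independent differentials there.
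\end{re}

\begin{cor}\label{cor:Mats}
Let $L$ be any field. After any invertible linear change of the variables, every nonzero element of the ideal of $(r+1)$-minors of a generic matrix over $L$ has at least $B_{r+1}$ terms, and every nonzero linear combination of these minors has at least $(r+1)!$ terms.
\end{cor}

\begin{proof}[Proof of the corollary]
Apply the theorem over an algebraic closure of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mats}]\ \\
\noindent{\bf Part 1: proof of the bound $B_{r+1}$.}
For $u\in K^m$ the linear space $u\otimes K^n$ lies in $X$. By Lemma~\ref{lm:Borel} below, choosing $u$ sufficiently general shows that Proposition~\ref{prop:Rec} applies with $a=1$ and $w(k)=k+1$. We claim that, for $k\geq-1$, $0\leq c\leq k+1$ and $h:=k+1-c$,
\[ t(k,c)\geq\sum_{d=0}^h\binom hd\,t_{k-d}. \]
For $h=0$ this is \eqref{eq:R1}. For $h>0$ we have $0\leq c<w(k)$, so \eqref{eq:R3} applies. Both summands there have $h-1$ in place of $h$, and the claim follows by induction and Pascal's rule. With \eqref{eq:R2} we obtain
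\[ t_r\geq\sum_{d=0}^r\binom rd\,t_{r-1-d}\qquad(r\geq1). \]
The Bell numbers satisfy $B_0=B_1=1$ and $B_{r+1}=\sum_{d=0}^r\binom rdB_{r-d}$. Since $t_{-1}=t_0=1$, induction gives $t_r\geq B_{r+1}$.
\medskip

\noindent{\bf Part 2: proof of the bound in degree $D$.}
By Lemma~\ref{lm:Borel} we have $g(k)\geq(k+1)^2$, so Proposition~\ref{prop:Degree} gives
\[ |f|\geq\frac{((r+1)!)^2}{D(D-1)\cdots(D-r)}=\frac{(r+1)!}{\binom D{r+1}}. \qedhere \]
\end{proof}

As in \cite{DKW23}, we use Borel's fixed point theorem to pass to a subspace spanned by monomials. We apply it only to spaces of linear forms, and not to the terms of $f$.

\begin{lm}\label{lm:Borel}
A $k$-dependent subspace $E\subseteq(K^{m\times n})^*$ has dimension at least $(k+1)^2$, and $\dim E|_{u\otimes K^n}\geq k+1$ for sufficiently general $u\in K^m$.
\end{lm}

\begin{proof}
Let $e:=\dim E$ and let $h$ be the maximum of $\dim E|_{u\otimes K^n}$, which is attained at sufficiently general $u$. Consider the $e$-dimensional subspaces that are $k$-dependent and whose restriction to every $u\otimes K^n$ has dimension at most $h$. Both conditions are upper bounds on ranks, so these subspaces form a nonempty closed subset of the Grassmannian, and it is stable under $\GL_m\times\GL_n$. By \cite[Theorem~10.4]{Borel}, it contains a subspace $E'$ that is stable under a Borel subgroup of our choice. We may thus assume that $E'$ is spanned by the matrix entries $x_{ij}$ with $(i,j)$ in a Young diagram, that is, in a set closed under decreasing $i$ and $j$.

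We have $k<\min(m,n)$, since otherwise $T_x=V$ for some $x$. If $x$ consists of the first $k$ diagonal matrix units, then $T_x$ is the space of matrices supported on the union of the first $k$ rows and the first $k$ columns. A nonzero element of $E'$ vanishes on it, so the diagram has a cell $(i,j)$ with $i,j>k$. Hence it contains $[k+1]\times[k+1]$. This gives $e\geq(k+1)^2$, and restricting $E'$ to the first row gives $h\geq k+1$.
\end{proof}

\section{No short polynomials vanish on bounded-rank forms and tensors}
\label{sec:others}

Skew-symmetric matrices are understood to have zero diagonal.

\begin{thm}\label{thm:Others}
Let $f$ be a nonzero polynomial, written in any coordinate system.
\begin{enumerate}
\item If $f$ vanishes on the skew-symmetric $n\times n$-matrices of rank at most $2r$, then $\ln|f|\geq r\ln r-O(r\ln\ln r)$. If moreover $f$ has degree $r+1$, then $|f|\geq(2r+1)!!$.
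\item If $\cha K\neq2$ and $f$ vanishes on the symmetric $n\times n$-matrices of rank at most $r$, then $\ln|f|\geq r\ln r-O(r\ln\ln r)$.
\item If $d\geq2$ and $f$ vanishes on the tensors of rank at most $r$ in $K^{n_1}\otimes\cdots\otimes K^{n_d}$, then $\ln|f|\geq\frac1{d-1}\,r\ln r-O(r\ln\ln r)$.
\end{enumerate}
The implied constants do not depend on $K$, $n$ or the $n_i$.
\end{thm}

\begin{re}
Pfaffians and minors show that the leading terms in (1) and (2) are optimal, and that $(2r+1)!!$ is attained. Statement (3) applies to all equations of tensors of bounded border rank, including those that are not known explicitly. We do not claim that its constant $1/(d-1)$ is optimal for $d\geq3$.
\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:Others}]
Let $X$ be the cone of matrices $uv^T-vu^T$, of matrices $uu^T$, or of pure tensors, respectively. Let $E$ be $k$-dependent and let $h$ be the maximum of $\dim E|_{T_xX}$ over the smooth points $x$. As in Lemma~\ref{lm:Borel}, there is a Borel-stable $k$-dependent subspace $E'$ with $\dim E'=\dim E$ and $\dim E'|_{T_xX}\leq h$ for all smooth $x$. It is spanned by standard coordinates, and the set of their indices is closed under decreasing an index. For symmetric matrices this uses $\cha K\neq2$.

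In case (1), the tangent spaces at $e_1\wedge e_2,\ldots,e_{2k-1}\wedge e_{2k}$ together span all $e_i\wedge e_j$ with $i\leq2k$. So $E'$ contains some $x_{ij}$ with $2k<i<j$, and hence all $x_{ij}$ with $i<j\leq2k+2$. The forms $x_{1j}$ are independent on the tangent space at $e_1\wedge e_2$. Thus $\delta(k)\geq2k+1$ and $g(k)\geq(k+1)(2k+1)$. Now apply Theorem~\ref{thm:Secant} and Proposition~\ref{prop:Degree}.

In case (2), the tangent spaces at $e_1e_1^T,\ldots,e_ke_k^T$ show in the same way that $E'$ contains all $x_{ij}$ with $i,j\leq k+1$. The forms $x_{1j}$ are independent on the tangent space at $e_1e_1^T$, so $\delta(k)\geq k+1$ and Theorem~\ref{thm:Secant} applies.

In case (3), restricting to the tangent space at $e_1\otimes\cdots\otimes e_1$ shows that all indices of the coordinates in $E'$ are at most $h$. The tangent spaces at the tensors $e_{i_1}\otimes\cdots\otimes e_{i_{d-1}}\otimes e_1$ with all $i_l\leq h$ together contain every unit tensor with indices at most $h$. So $E'$ is not $h^{d-1}$-dependent, and $k<h^{d-1}$. Hence $\delta(k)\geq k^{1/(d-1)}$, and we apply Theorem~\ref{thm:Secant} once more.
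\end{proof}

\section{No short polynomials vanish on an explicit four-parameter family}
\label{sec:explicit}

The varieties considered so far have large dimension. We now show that four parameters suffice if we allow a parametrisation of higher, but still polynomial, degree. Fix positive integers $N,t,D$ and distinct nonzero $\theta_1,\ldots,\theta_N\in K$. Put $\Omega:=NDt^2$ and define $\Phi\colon K^4\to K^N$ by
\[
\Phi_k(s,q,\tau,\epsilon):=s^k+\epsilon\,\gamma_k(q,\tau),\qquad
\gamma_k(q,\tau):=\sum_{e=1}^{\Omega}(\theta_k\tau)^e\prod_{\substack{1\leq i\leq\Omega\\ i\neq e}}(q^i-1).
\]

\begin{thm}\label{thm:Hit}
Let $f\in K[x_1,\ldots,x_N]$ be a nonzero polynomial of degree at most $D$ that has at most $t$ terms in some affine coordinate system. Then $f\circ\Phi\neq0$. If $\cha K=0$ and $D\geq t$, then this holds without any bound on the degree of $f$.
\end{thm}

The proof has two ingredients. Recall that the Hasse derivatives of $g$ are defined by $g(x+v)=\sum_\beta v^\beta\,\partial^{(\beta)}g(x)$. Their span $P(g)$, which includes $g$ itself, is closed under Hasse derivatives and does not depend on the choice of linear coordinates. For $b\in K^N$ let $\ini_bf$ be the nonzero homogeneous part of lowest degree of $f(b+x)$.

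\begin{lm}\label{lm:Initial}
Suppose that $f\neq0$ has at most $t$ terms in the affine coordinates $y_1,\ldots,y_N$, and that $y_j(b)\neq0$ for all $j$. Then $\dim P(\ini_bf)\leq t$.
\end{lm}

For the second ingredient let $F:=K(q)$ with $q$ an indeterminate, and consider the $q$-logarithms
\[ \xi_k:=\sum_{e\geq1}\frac{(\theta_k\tau)^e}{q^e-1}\in F[[\tau]],\qquad k=1,\ldots,N. \]

\begin{prop}\label{prop:Order}
Let $g\in K[x_1,\ldots,x_N]$ be nonzero of degree at most $D$, and let $\ell:=\dim P(g)$. Then $g(\xi)$ is nonzero and has order at most $ND\binom\ell2$ in $\tau$.
\end{prop}

\begin{re}
Lemma~\ref{lm:Initial} is a multiplicative version of the fact that the initial forms of a space of exponentials are closed under differentiation \cite{dBR90}. Shifts of sparse polynomials are used in a similar spirit in \cite{Forbes15,FSTW21}. In characteristic zero, a hitting set of polynomial size for our polynomials also follows by combining Lemma~\ref{lm:Initial} with \cite{BLMSSS26}. Proposition~\ref{prop:Order} serves as a substitute for that result in all characteristics. Its proof follows the classical pattern of bounding an order of vanishing by the degree of a Wronskian, here a $q$-Wronskian, and its first part is the standard Ostrowski argument for algebraic independence. Related hitting constructions for noncommutative formulas appear in \cite{OAI26a,OAI26b}.
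\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:Hit}]
Each $y_j(s,s^2,\ldots,s^N)$ is a nonzero polynomial in $s$. So there is an $s_0\in K$ such that no $y_j$ vanishes at $b:=(s_0,\ldots,s_0^N)$. Let $g:=\ini_bf$ and $\mu:=\deg g$. By Lemma~\ref{lm:Initial} we have $\dim P(g)\leq t$. Also $\mu\leq D$. This is clear if $\deg f\leq D$. In characteristic zero it follows from $D\geq t$, because $g$ then has nonzero derivatives of each of the degrees $0,\ldots,\mu$, so that $\mu<t$.

By Proposition~\ref{prop:Order}, $g(\xi)$ is nonzero modulo $\tau^{\Omega+1}$. With $Q:=\prod_{i=1}^\Omega(q^i-1)$ we have $\gamma\equiv Q\xi$ modulo $\tau^{\Omega+1}$. Since $g$ is homogeneous, $g(\gamma)\equiv Q^\mu g(\xi)$ is nonzero. But $g(\gamma)$ is the coefficient of $\epsilon^\mu$ in $f(\Phi(s_0,q,\tau,\epsilon))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:Initial}]
Write $y_j(b+x)=y_j(b)(1+z_j)$, where $z_1,\ldots,z_N$ are independent linear forms in $x$. Then $h(z):=f(b+x)$ lies in a space $W$ spanned by at most $t$ products $\prod_j(1+z_j)^{a_j}$. The substitution $z_j\mapsto z_j+v_j+z_jv_j$ multiplies such a product by $\prod_j(1+v_j)^{a_j}$. Therefore
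\[ h(z_1+v_1+z_1v_1,\ldots,z_N+v_N+z_Nv_N)=\sum_\beta v^\beta h_\beta(z)\quad\text{with all } h_\beta\in W. \]
Write $g(z)$ for $\ini_bf$. The part of lowest total degree in $(z,v)$ on the left is $g(z+v)$. So whenever $\partial^{(\beta)}g$ is nonzero, it is the lowest-degree part of $h_\beta$. The lowest-degree parts of the elements of $W$ span a space of dimension $\dim W\leq t$, and this space contains $P(g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Order}]
Let $\sigma$ be the $F$-automorphism $\tau\mapsto q\tau$ of $F((\tau))$. It satisfies
\[ \sigma\xi_k=\xi_k+\rho_k,\qquad\text{where }\rho_k:=\fr\frac{\theta_k\tau}{1-\theta_k\tau}. \]

\noindent{\bf Part 1: the $\xi_k$ are algebraically independent over $F(\tau)$.}
Suppose not. Fix a monomial order that refines the degree, and let $R=\sum_\alpha u_\alpha x^\alpha\in F(\tau)[x]$ be the monic polynomial with the least leading monomial such that $R(\xi)=0$. Applying $\sigma$ shows that $\sum_\alpha(\sigma u_\alpha)(x+\rho)^\alpha$ also vanishes at $\xi$. It has the same leading term as $R$, so it equals $R$.

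We claim that all $u_\alpha$ lie in $F$. Otherwise choose $u=u_\alpha\notin F$ with $|\alpha|$ maximal. Comparing coefficients of $x^\alpha$ shows that $u-\sigma u$ is a polynomial in the $\rho_k$ with coefficients in $F$. So it is regular at $0$ and $\infty$, and its poles are among the points $\theta_k^{-1}$, which lie in distinct cosets of $q^\ZZ$. Suppose that $u$ had poles in a coset $\lambda q^\ZZ$ with $\lambda\in\overline F^{\,*}$, and let $i_0$ and $i_1$ be the least and the greatest $i$ such that $\lambda q^i$ is a pole. Then $u-\sigma u$ would have two poles in that coset, namely $\lambda q^{i_0-1}$ and $\lambda q^{i_1}$. Hence $u$ is a Laurent polynomial $\sum_ec_e\tau^e$. Now regularity of $u-\sigma u=\sum_ec_e(1-q^e)\tau^e$ at $0$ and $\infty$ forces $u\in F$. This proves the claim.

Thus $R\in F[x]$ and $R(x+\rho(\tau))=R(x)$. Iterating with independent variables $\tau_1,\ldots,\tau_N$ gives $R(\rho(\tau_1)+\cdots+\rho(\tau_N))=R(0)$. The functions $\rho_k'=\theta_k/(1-\theta_k\tau)^2$ are linearly independent over $F$, so the Jacobian $\det(\rho_k'(\tau_i))$ is nonzero and the $N$ components of $\sum_i\rho(\tau_i)$ are algebraically independent. So $R$ is constant, a contradiction.
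\medskip

\noindent{\bf Part 2: proof of the bound on the order.}
By Part 1, evaluation at $\xi$ is injective on $P(g)\otimes_K F$. Choose a basis $g_1,\ldots,g_\ell$ of this space such that the series $g_j(\xi)$ have distinct orders $o_1,\ldots,o_\ell$. The order of $g(\xi)$ is one of these. The determinant
\[ \Delta:=\det\bigl(\sigma^i(g_j(\xi))\bigr)_{0\leq i<\ell,\ 1\leq j\leq\ell} \]
has order exactly $o_1+\cdots+o_\ell$, because the Vandermonde determinant of the $q^{o_j}$ is nonzero.

We have $\sigma^i\xi=\xi+\eta_i$ with $\eta_i:=\rho+\sigma\rho+\cdots+\sigma^{i-1}\rho$. Since $P(g)$ is closed under Hasse derivatives, translation by $\xi$ acts on $P(g)\otimes_K F[[\tau]]$. It changes each polynomial only by terms of lower degree, so it has determinant one. Therefore
\[ \Delta=\det\bigl(g_j(\eta_i+\xi)\bigr)=\det\bigl(g_j(\eta_i)\bigr) \]
is a rational function of $\tau$. On $\PP^1$, the entries of row $i$ have poles only at the $Ni$ points $q^{-l}\theta_k^{-1}$ with $0\leq l<i$, and these have order at most $D$. So $\Delta$ has at most $ND\binom\ell2$ poles, counted with multiplicity, and hence at most that many zeros. Thus $o_1+\cdots+o_\ell\leq ND\binom\ell2$.
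\end{proof}

\subsection*{Relations to polynomial identity testing}

A \emph{hitting set} for a class of polynomials is a set of points on which no nonzero member of the class vanishes identically.

\begin{cor}\label{cor:Hit}
Let $L$ be any field. The polynomials over $L$ in $N$ variables that have degree at most $D$, and at most $t$ terms in some affine coordinate system, have a hitting set of size $O(N^4D^7t^6)$ that can be written down in deterministic polynomial time. In characteristic zero its points are integer vectors of polynomial bit length. In characteristic $p>0$ they lie over an extension of $\mathbb F_p$ of degree $O(\log(2NDt))$.
\end{cor}

\begin{proof}
The polynomial $f\circ\Phi$ is nonzero by Theorem~\ref{thm:Hit}, and its degrees in $s,q,\tau,\epsilon$ are at most $ND$, $D\Omega^2$, $D\Omega$ and $D$. So it does not vanish on any grid whose sides have one more element than these bounds, and we take the image of such a grid under $\Phi$. We choose the $\theta_k$ and the grid among the smallest positive integers, or in the smallest field of characteristic $p$ with more than $D\Omega^2$ elements.
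\end{proof}

We have not tried to optimise the exponents. If a parametrisation of degree two is preferred, then Theorem~\ref{thm:Mats} and Remark~\ref{re:Affine} provide one. For $N=n^2$ and $B_{r+1}>t$, no nonzero polynomial in our class vanishes on all products of an $n\times r$-matrix and an $r\times n$-matrix. This uses $O(\sqrt N\log t/\log\log t)$ parameters. So the generator proposed in \cite{DKW23} for sparse polynomials works for their entire orbits, with asymptotically the same number of parameters.

\section{The exact minimum}
\label{sec:gap}

Let $m,n>r$. The least number of terms $t_r$ of an equation for rank at most $r$, over all coordinate systems, now satisfies
\[ B_{r+1}\leq t_r\leq(r+1)!. \]
For small $r\geq1$ and $\cha K=0$, an exponential bound is slightly better. Since the cone of matrices of rank at most one is irreducible and spans, it contains a point $b$ at which no coordinate vanishes. If $f$ vanishes on $X_r$, then $\ini_bf$ vanishes on $X_{r-1}$, and hence lies in the ideal of $r$-minors. Andrews and Forbes proved that $\dim P(g)\geq\binom{2r}r$ for every nonzero $g$ in that ideal \cite{AF22}, so Lemma~\ref{lm:Initial} gives $t_r\geq\binom{2r}r$. This settles the conjecture for $r\leq2$ in characteristic zero.

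For $r\geq3$ the equality $t_r=(r+1)!$ remains open. By Theorem~\ref{thm:Mats}, a counterexample would have degree greater than $r+1$. Heuristically, the loss in our recursion comes from polynomials in which every variable occurs in a fraction of about $(\ln r)/r$ of the terms. For these, neither one derivative nor $r$ substitutions reduce the number of terms by the full factor $r+1$. We do not know how to exclude them.

\end{document}
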